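\documentclass[12pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\fwe}{fwe}
\DeclareMathOperator{\ccwe}{ccwe}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title{Short codes generate the field of conjugate invariants of Clifford groups}
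\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bannai, Oura and Zhao proved that the conjugate invariants of the complex Clifford group $\XX_m$ are spanned by the weight enumerators of doubly-even self-dual codes of length $(N_1,N_2)$, and that these enumerators are linearly independent in low degree.
We show that, for large $m$, the codes with $N_1,N_2\le t_m+17$ already generate the whole field of conjugate invariants, while the enumerators of the indecomposable codes with $N_1,N_2\le t_m-2$ are algebraically independent.
Here $t_m=\sqrt{2m}+\log_2m+O(1)$ is the length at which the number of indecomposable codes reaches the number of variables, so both bounds are optimal up to an additive constant.
As a consequence, a generic projective Clifford orbit is determined by its moment of order $t_m+17$, and by no moment of order less than $t_m$.
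\end{abstract}

\section{Motivation and Background}

This paper starts from the main theorem of Bannai--Oura--Zhao \cite{BOZ}, recalled as Theorem~\ref{thm:BOZ} below.
It has two parts.
The complete conjugate weight enumerators of doubly-even self-dual codes of length $(N_1,N_2)$ span the conjugate invariants of $\XX_m$ of that degree, and they form a basis if $N_1+N_2\le 2m+2$.
The first part uses codes of all lengths to produce all invariants, and we ask how short the codes can be if products and quotients are allowed.
The second part excludes polynomial relations among the enumerators of indecomposable codes up to degree $2m+2$, and we ask for which lengths there is no relation in any degree.

Counting gives one obstruction to both.
Let $\kappa_t$ be the number of classes of indecomposable codes with $N_1,N_2\le t$.
There are $2^{m+1}$ variables, so independence requires $\kappa_t\le 2^{m+1}$ and generation requires $\kappa_t\ge2^{m+1}$.
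Theorem~\ref{thm:main} says that for large $m$ there is essentially no other obstruction.
The enumerators are algebraically independent if $\kappa_t\le(1-1/m)2^{m+1}$, and they contain a transcendence basis if $\kappa_t\ge(1+1/m)2^{m+1}$.
In the latter case, raising $t$ by $16$ gives the whole field.
The transition occurs at $t=\sqrt{2m}+\log_2m+O(1)$.

The spanning theorem for $N_2=0$ is due to Runge \cite{Runge}; it was reproved and widely generalized by Nebe--Rains--Sloane \cite{NRS,NRSbook}.
Nebe--Scheeren \cite{NS} extended \cite{BOZ} to Galois conjugates and other Types of codes.
Linear relations among enumerators were studied by Nebe \cite{Nebe}, and tensor invariants by Gross--Nezami--Walter \cite{GNW} and Bittel et al.\ \cite{Bittel}.
These results describe one degree at a time.
For the generation of the field we know only of bounds valid for all finite groups.
Noether's bound is $|\XX_m|=2^{2m^2+O(m)}$.
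The bound of Blum-Smith--Derksen \cite{BD} is $2D+1$, where $D$ is least such that the polynomials of degree at most $D$ span all rational functions over the invariant field.
Since $(2^{m+1}+1)^D\ge|\XX_m|$, it is at least linear in $m$.
The general link between such degrees and the recovery of an orbit from its moments is developed in \cite{orbit}.

We evaluate the Jacobian matrix of the enumerators at a Gaussian point and split it into creation and annihilation parts.
This device is borrowed from operator space theory and random matrices \cite{HP,HT}, and the resulting estimate has the shape of the Bai--Yin bound for the least singular value \cite{BY}.
Our matrix has about $4^m$ entries but only $2^{m+1}$ random parameters, and the connectivity of the codes has to replace the independence of the entries.
Four invariant derivations then lead from a transcendence basis to the whole field.

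\section{Complex Clifford group}

Our notation is mostly that of \cite{BOZ}. Throughout, $d=2^m$.

\begin{definition}
Let $e_p$, $p\in\FF_2^m$, be the standard basis of $\CC^d$.
The \emph{complex Clifford group} $\XX_m\le U(d)$ is generated by the maps $e_p\mapsto i^{p^TSp}e_p$ with $S$ symmetric and integral, the permutations of the basis given by $\AGL(m,2)$, and
$\frac1{\sqrt2}\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]\otimes I_2\otimes\cdots\otimes I_2$.
\end{definition}

Let $\sigma_x=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ and $\sigma_z=\left[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right]$.
For binary vectors $\alpha,\beta$ of equal length put $W_{\alpha,\beta}=\bigotimes_i\sigma_x^{\alpha_i}\sigma_z^{\beta_i}$, and let $\mathcal W=\{W_{\alpha,\beta}:\alpha,\beta\in\FF_2^m\}$.

\begin{remark}\label{rmk:group}
We use the following known facts.
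\begin{enumerate}
\item $\XX_m$ is finite and contains the eighth roots of unity. It is a unitary $2$-design (see \cite{Webb}), so it acts irreducibly on $\CC^d$, $\Sym^2\CC^d$ and $\mathfrak{sl}_d$.
\item For $m\ge2$, every finite subgroup of $U(d)$ containing $\XX_m$ is generated by $\XX_m$ and scalars \cite[Section 6]{NRS}.
\item For $g\in\XX_m$, the map $W\mapsto g^TWg$ permutes $\mathcal W$ up to fourth roots of unity. This is checked on the generators.
\end{enumerate}
\end{remark}

\begin{definition}
We write $y_p$ for the conjugate of the variable $x_p$, and treat $x$ and $y$ as independent.
The group acts by $(x,y)\mapsto(gx,\bar gy)$.
A \emph{conjugate invariant of degree $(N_1,N_2)$} is an invariant polynomial that is homogeneous of degree $N_1$ in $x$ and $N_2$ in $y$.
It is \emph{balanced} if $N_1=N_2$.
The \emph{field of conjugate invariants} is $F=\CC(x,y)^{\XX_m}$.
\end{definition}

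The field $F$ is generated by the conjugate invariants and has transcendence degree $2d$.

\section{Weight enumerators}

\begin{definition}
A \emph{signed set} is a finite set $\Sigma$ with a map $\sgn:\Sigma\to\{\pm1\}$.
If it has $N_1$ positive and $N_2$ negative elements, a subspace $C\le\FF_2^\Sigma$ has \emph{length} $(N_1,N_2)$.
It is \emph{self-dual} if $C=C^\perp$ for the usual inner product, and \emph{doubly-even} if $\wt(c)=\sum_{c_i=1}\sgn(i)$ is divisible by $4$ for all $c\in C$.
Equivalence and the group $\Aut(C)$ refer to bijections of coordinates that preserve signs.
Unless stated otherwise, a \emph{code} is a doubly-even self-dual subspace of nonzero length.
\end{definition}

Examples are $g_{1,1}=\{00,11\}$ of length $(1,1)$, and the extended Hamming code, written $e_8$ in length $(8,0)$ and $\bar e_8$ in length $(0,8)$.

\begin{definition}
Put $\Omega=\FF_2^m\times\{\pm1\}$, $z_{(p,1)}=x_p$ and $z_{(p,-1)}=y_p$.
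The space $(\CC^d)^{\otimes\Sigma}$ has a basis $e_M$ indexed by the binary $m\times\Sigma$ matrices $M$, with columns $M_i$.
A tensor $u=\sum u_Me_M$ defines the polynomial $u(z)=\sum_Mu_M\prod_{i\in\Sigma}z_{(M_i,\sgn i)}$.
The \emph{full weight enumerator} $\fwe_m(C)$ is the sum of the $e_M$ with all rows of $M$ in $C$.
The \emph{complete conjugate weight enumerator} is $\ccwe(C(m))=\fwe_m(C)(z)$.
\end{definition}

\begin{theorem}[{\cite{BOZ}}]\label{thm:BOZ}
The polynomials $\ccwe(C(m))$, with $C$ running over the classes of codes of length $(N_1,N_2)$, span the conjugate invariants of degree $(N_1,N_2)$.
They are linearly independent if $N_1+N_2\le2m+2$.
\end{theorem}

As $\XX_m$ contains the eighth roots of unity, codes exist only if $N_1\equiv N_2\pmod 8$.
Sums of the three examples show that they then do exist.

\begin{definition}
Let $C\le\FF_2^\Sigma$ be self-dual.
For $A\subseteq\Sigma$ let $C_A\le\FF_2^A$ consist of the words supported in $A$, and put
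\[
\lambda(A)=\lambda_C(A)=|A|-2\dim C_A .
\]
We call $C$ \emph{indecomposable} if $\lambda(A)\ge1$ whenever $\emptyset\ne A\ne\Sigma$.
We call $C$ \emph{regular} if $\Aut(C)=1$ and $\lambda(A)\ge2$ whenever $2\le|A|\le|\Sigma|-2$.
\end{definition}

The projection of $C$ to $A$ is $C_A^\perp$.
Hence $C/(C_A\oplus C_{A^c})\cong C_A^\perp/C_A$ has dimension $\lambda(A)$.
So $\lambda(A)=\lambda(A^c)$, and $\lambda(A)=0$ means that $C=C_A\oplus C_{A^c}$.
The definition also shows that $\lambda$ is submodular and that $\lambda(A)\equiv|A|\pmod2$.
If $\lambda(A)=1$, then $C_A$ is a maximal self-orthogonal subspace of $\FF_2^A$, and
\begin{equation}\label{eq:aut}
C=C_A+C_{A^c}+\langle\one\rangle,\qquad\text{so}\qquad |\Aut(C_A)|\,|\Aut(C_{A^c})|\le|\Aut(C)|.
\end{equation}

\begin{lemma}[Analogue of \cite{OP}]\label{lem:count}
Let $N_1\equiv N_2\pmod 8$ and $N=N_1+N_2$.
There is an absolute constant $c>0$ such that the number $a_{N_1,N_2}$ of classes of codes of length $(N_1,N_2)$, and the number of regular classes among them, are both
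\[
\bigl(1+O(2^{-cN})\bigr)\frac1{N_1!\,N_2!}\prod_{i=0}^{N/2-2}(2^i+1).
\]
\end{lemma}

\begin{proof}
We may assume that $N$ is large.
The codes are the maximal totally singular subspaces of the hyperbolic space $\one^\perp/\langle\one\rangle$ with the form $\wt/2\bmod 2$.
A hyperbolic space of dimension $2l$ has $\prod_{i=0}^{l-1}(2^i+1)$ such subspaces.
So a uniformly random code $C$ satisfies
\begin{equation}\label{eq:prob}
\Pr[Y\subseteq C]\le2^{-j(N-j-3)/2}\qquad\text{if }\dim(Y+\langle\one\rangle)=j+1 .
\end{equation}
Let $1\le k\le0.3N+1$ and $\dim Z\le2k+1$, and suppose that $\one\notin Z$ or $k\ge N/4$.
The space $Z$ has at most $4\cdot2^{k(k+1)}$ subspaces of dimension $k$, so \eqref{eq:prob} gives
\begin{equation}\label{eq:meet}
\Pr[\dim(C\cap Z)\ge k]\le2^{-k(N/2-3k/2-O(1))}\le2^{-kN/25}.
\end{equation}
Take $Z=\FF_2^A$ and $k=\lfloor|A|/2\rfloor$, and sum over the sets with $2\le|A|\le N/2$.
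The probability that one of them has $\lambda(A)\le1$ is $O(2^{-cN})$.

Next let $\pi\ne1$ be a permutation, $Z$ the image of $\pi-1$, and $s=\dim Z$.
Then $\pi$ is a product of $s$ transpositions, so at most $N^{2s}$ permutations have a given $s$.
Suppose that $\pi C=C$.
Since $\ker(\pi-1)=Z^\perp$, the subspace $(\pi-1)C$ of $C\cap Z$ has dimension $s-\dim(C\cap Z)$.
In particular $\dim(C\cap Z)\ge s/2$.
Also $\one\in Z$ forces $s\ge N/2$.
For $s\le0.6N$ we therefore get $\Pr[\pi C=C]\le2^{-sN/50}$ from \eqref{eq:meet}.

For $s>0.6N$ we have $\dim(\pi-1)C\ge N/10$.
Put $r=\lfloor N/100\rfloor$ and choose $c_1,\dots,c_r\in C$ at random.
The probability that $c_j$, $\pi c_j$ or $c_j+\pi c_j$ lies in the span of $\one$ and the earlier $c_i,\pi c_i$ is at most $3\cdot2^{2j-N/10}$.
So for at least half of the $2^{rN/2}$ tuples, the vectors $\one,c_1,\pi c_1,\dots,c_r,\pi c_r$ are independent.
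Summing \eqref{eq:prob} over all tuples in $\FF_2^N$ with this property gives
\[
\tfrac12\,2^{rN/2}\Pr[\pi C=C]\le2^{rN}2^{-r(N-2r-3)},
\]
so $\Pr[\pi C=C]\le2^{-N^2/250}$.
Altogether $\sum_{\pi\ne1}\Pr[\pi C=C]=O(2^{-cN})$.
Burnside's lemma gives the first count.
The second follows because $C$ is regular with probability $1-O(2^{-cN})$.
\end{proof}

\begin{definition}
Let $\kappa_t$ be the number of classes of indecomposable codes with $N_1,N_2\le t$, and let $F_t\subseteq F$ be the field generated over $\CC$ by their enumerators in genus $m$.
Let $t_m$ be the least $t$ with $\kappa_t\ge2^{m+1}$.
\end{definition}

Enumerators multiply under direct sums.
So by Theorem~\ref{thm:BOZ}, $F_t$ contains every conjugate invariant with $N_1,N_2\le t$.

\begin{corollary}\label{cor:count}
All but a fraction $O(2^{-ct})$ of these $\kappa_t$ classes are regular of length $(t,t)$.
Moreover $\kappa_{t+1}/\kappa_t\sim2^{t-1}/t^2$ and $t_m=\sqrt{2m}+\log_2m+O(1)$.
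\end{corollary}

\begin{proof}
Padding a code to length $(t,t)$ with copies of $g_{1,1}$, $e_8$ and $\bar e_8$ shows that $\kappa_t\le a_{t,t}+3$.
Regular codes are indecomposable, so Lemma~\ref{lem:count} gives the first two claims, and also $\log_2\kappa_t=t^2/2-2t\log_2t+O(t)$.
Hence $(t_m-2\log_2t_m)^2=2m+O(t_m)$.
\end{proof}

The next lemma is an uncrossing argument of the kind used for $2$-separations of matroids \cite{CE}.

\begin{lemma}\label{lem:cuts}
Let $C\le\FF_2^\Sigma$ be self-dual and indecomposable, not necessarily doubly-even.
If $A\ne B$ are intersecting sets of the same size with $\lambda(A)=\lambda(B)=1$, then $A\cup B=\Sigma$ and $C=C_A+C_B$.
Consequently at most $|\Sigma|$ sets of any given size have $\lambda=1$.
\end{lemma}

\begin{proof}
Submodularity for $A$ and $B^c$ gives $\lambda(A\setminus B)+\lambda(B\setminus A)\le2$, so both terms equal $1$.
Then $|A\cap B|$ is even, and $\lambda(A\cap B)\ge2$.
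Therefore
\[
2\dim(C_A+C_B)\ge(|A|-1)+(|B|-1)-(|A\cap B|-2)=|A\cup B|,
\]
and indecomposability gives the first claim.
So the sets of a given size with $\lambda=1$ are pairwise disjoint if that size is at most $|\Sigma|/2$.
Otherwise their complements are pairwise disjoint.
\end{proof}

For a self-orthogonal $E\le\FF_2^A$, define an operator on $(\CC^d)^{\otimes A}=((\CC^2)^{\otimes A})^{\otimes m}$ by
\[
\Pi_E=\Bigl(|E|^{-2}\sum_{\alpha,\beta\in E}W_{\alpha,\beta}\Bigr)^{\otimes m}.
\]
This is the projector of a Calderbank--Shor--Steane code, as in \cite{GNW}.
The normalized indicator vectors of the cosets of $E^m$ in $(E^\perp)^m$ are an orthonormal basis of its image.
Let $\tau_C$ be $\fwe_m(C)$ divided by its norm.
Splitting $C^m$ into cosets of $(C_A\oplus C_{A^c})^m$ gives
\begin{equation}\label{eq:schmidt}
\tau_C=d^{-\lambda(A)/2}\sum_\omega u^{C,A}_\omega\otimes u^{C,A^c}_\omega,
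\end{equation}
where $u^{C,A}_\omega$ and $u^{C,A^c}_\omega$ run over these bases for $C_A$ and $C_{A^c}$.
We write $r(E,E')$ for the rank of the inner product on $E\times E'$.

\begin{lemma}\label{lem:proj}
We have $\norm{\Pi_E\Pi_{E'}}\le d^{-r(E,E')}$, and the two projectors commute if $r(E,E')=0$.
For a self-dual $C\le\FF_2^N$, at most $2^{Nj}$ self-dual $C'$ satisfy $r(C,C')=j$.
\end{lemma}

\begin{proof}
For the first sentence we may take $m=1$.
If $\alpha,\beta\in E^\perp$, then $W_{\alpha,\beta}$ commutes with $\Pi_E$.
Otherwise $\Pi_EW_{\alpha,\beta}\Pi_E=0$.
The first case occurs for a fraction $4^{-r(E,E')}$ of the pairs in $E'$, so $\norm{\Pi_E\Pi_{E'}\Pi_E}\le4^{-r(E,E')}$.
For the second sentence, a complement $Y$ of $C\cap C'$ in $C'$ has dimension $j$, and it determines $C'=(C\cap Y^\perp)+Y$.
\end{proof}

\section{The Jacobian matrix of the weight enumerators}\label{sec:jac}

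In this section $m\to\infty$ and $N=2t=O(\sqrt m)$, with $t\ge2$.
A quantity is \emph{negligible} if it is $O(m^{-l})$ for every $l$.
Let $\KK$ be a set of $O(d)$ inequivalent indecomposable codes with $N_1,N_2\le t$.
Let $\KK_1$ consist of its regular members of length $(t,t)$, and let $\KK_2$ be the rest.
We assume that $|\KK_2|/d$ is negligible, and we put $\mu=|\KK_1|/2d$.
For $C\in\KK$ with $N_C$ coordinates put
\[
c_C=(N_C|\Aut(C)|)^{-1/2},\qquad f_C=c_C\,\tau_C(z).
\]
Thus $f_C$ is a positive multiple of $\ccwe(C(m))$.
We study $J=(\partial_vf_C)_{C\in\KK,\,v\in\Omega}$, where $\partial_v=\partial/\partial z_v$.

Give the polynomials in $z,\bar z$ the inner product of the standard complex Gaussian measure on $\CC^\Omega$.
The operators $a_v=\partial/\partial z_v$ and $b_v=\partial/\partial\bar z_v$ satisfy
\[
z_v=a_v^*+b_v,\qquad\bar z_v=a_v+b_v^*,\qquad[a_v,a_v^*]=[b_v,b_v^*]=1,
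\]
and all other pairs among $a_v,a_v^*,b_v,b_v^*$ commute.
For $w\in\Omega^j$ put $b_w=b_{w_1}\cdots b_{w_j}$, and define $a_w$ and $\partial_w$ likewise.
Wick's formula reads
\begin{equation}\label{eq:wick}
f(b)\,g(b^*)=\sum_{j\ge0}\frac1{j!}\sum_{w\in\Omega^j}(\partial_wg)(b^*)\,(\partial_wf)(b).
\end{equation}
Every statement about $b$ also holds for $a$.

Matrices of operators act on vectors of polynomials.
For such a matrix $T$, we write $\norm T$ for the norm of its restriction to degree at most $n=m^k$.
Each estimate is claimed for every fixed $k$, with constants depending on $k$.
Our operators raise degrees by $O(N)$, so products and adjoints are estimated in the usual way after replacing $k$ by $k+1$.
We write $T\approx T'$ if $\norm{T-T'}$ is negligible.
Factors such as $N!$ and $n^N$ are $d^{o(1)}$.

Since $\sum_vb_v^*b_v\le n$ in degree at most $n$, the column $(b_w)_{w\in\Omega^j}$ has norm at most $n^{j/2}$.
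So for any real tensors $u_\omega$ with at most $N$ factors,
\begin{equation}\label{eq:crude}
\norm{(u_\omega(b))_\omega}^2\le d^{o(1)}\norm[\Big]{\sum_\omega u_\omega u_\omega^*}.
\end{equation}
If $T$ is a column of polynomials in $a^*$ and $b$, then $\partial T/\partial b_v=Tb_v^*-b_v^*T$.
The row $(b_v^*)_v$ has norm $m^{O(1)}$, so the matrix with columns $\partial T/\partial b_v$ satisfies
\begin{equation}\label{eq:deriv}
\norm{(\partial T/\partial b_v)_v}\le m^{O(1)}\norm T .
\end{equation}

Let $U_{C,A}$ be the column $(u^{C,A}_\omega(b))_\omega$.
By \eqref{eq:crude} its norm is at most $d^{o(1)}$.
We need a better bound when $\lambda(A)=1$.

\begin{lemma}\label{lem:U}
If $C\in\KK$ and $\lambda_C(A)=1$, then $\norm{U_{C,A}}^2\le4Nn\,|\Aut(C_A)|$ for large $m$.
\end{lemma}

\begin{proof}
The polynomials of degree at most $n$ are spanned by the vectors $a_{w'}^*b_w^*1$ with at most $n$ factors.
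Fix $w'$ up to order, and fix the numbers of positive and negative entries of $w$.
This gives mutually orthogonal subspaces.
Each is identified with the tensors in $(\CC^d)^{\otimes\Sigma}$ that are symmetric under sign-preserving permutations, for a signed set $\Sigma$ with $|\Sigma|\le n$.
On it we have
\[
U_{C,A}^*U_{C,A}=\sum_\iota\Pi_{\iota(C_A)},
\]
where $\iota$ runs over the sign-preserving injections $A\to\Sigma$.
Call $(\iota(A),\iota(C_A))$ a \emph{copy}.
Each copy comes from $|\Aut(C_A)|$ injections.
Fix $i\in\Sigma$, and let $T$ be the sum of $\Pi_E$ over the copies $(B,E)$ with $i\in B$.
There are $\nu\le n^N$ of them, and it suffices to prove $\norm T\le4N$.

Consider a set of these copies whose spaces $E$ are pairwise orthogonal.
They lie in a common self-dual space $\hat C$, after adding a coordinate if $|\Sigma|$ is odd.
By maximality $\hat C_B=E$.
So $\lambda_{\hat C}$ is $1$ on $B$ and is positive on the nonempty subsets of $B$.
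Since $\lambda_{\hat C}$ is additive over direct summands, $B$ lies in the indecomposable summand of $\hat C$ containing $i$.
By Lemma~\ref{lem:cuts}, any two distinct copies in our set determine this summand, it has fewer than $2N$ coordinates, and it leaves at most $2N$ possible copies.
Hence there are at most $\nu^2(2N)^l$ sequences of $l$ pairwise orthogonal copies.

Expand $T^p$, and cut each word greedily into maximal segments of pairwise orthogonal copies.
Projectors in one segment commute, and the first letter of the next segment is not orthogonal to one of them.
So the product of two consecutive segments has norm at most $1/d$ by Lemma~\ref{lem:proj}.
Once $\nu^4\le d$, we obtain
\[
\norm T^p\le2^p(2N)^p\max_{s\ge1}\nu^{2s}d^{-\lfloor s/2\rfloor}\le\nu^2(4N)^p .
\]
Now let $p\to\infty$.
\end{proof}

\begin{lemma}\label{lem:G}
Let $G_j$ be the column $((\partial_wf_C)(b))$ indexed by $C\in\KK_1$ and $w\in\Omega^j$.
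Then $\norm{G_j}\le d^{-1/2+o(1)}$ for $1\le j\le N-2$.
The column $((\partial_vf_C)(b))_{v\in\Omega}$ of a single $C\in\KK$ satisfies the same bound.
\end{lemma}

\begin{proof}
By the product rule, $G_j$ is a sum of at most $N^j$ columns, one for each ordered choice of $j$ coordinates to be differentiated.
Let $A$ be the set of the other coordinates.
By \eqref{eq:schmidt} and \eqref{eq:crude}, the corresponding column has squared norm at most
\[
d^{o(1)}\norm[\Big]{\sum_Cd^{-\lambda_C(A)}\Pi_{C_A}}.
\]
This proves the claim for a single code.
It also settles $2\le j\le N-2$, where $\lambda_C(A)\ge2$.
If $j=1$, then $C=C_A+\langle\one\rangle$, so $r(C_A,C'_A)=r(C,C')$.
The norm of $\sum_C\Pi_{C_A}$ equals that of the block matrix $(\Pi_{C_A}\Pi_{C'_A})$.
By Lemma~\ref{lem:proj} and Schur's test it is at most $\sum_{l\ge0}(2^N/d)^l\le2$.
\end{proof}

\begin{definition}
Let $J^-=((\partial_vf_C)(b))$.
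Let $J^+$ have entries $(\partial_vf_C)(a^*)$ for $C\in\KK_1$, and zero rows for $C\in\KK_2$.
\end{definition}

\begin{lemma}\label{lem:split}
As a multiplication operator, $J\approx J^++J^-$.
\end{lemma}

\begin{proof}
The entries of $J$ are the derivatives of $f_C(a^*+b)$ with respect to the $b_v$.
For $C\in\KK_1$ expand
\[
f_C(a^*+b)=\sum_{j=0}^N\frac1{j!}\sum_{w\in\Omega^j}a_w^*\,(\partial_wf_C)(b).
\]
The terms $j=0$, $N-1$ and $N$ give $J^-$, $J^+$ and $0$.
The others are negligible by Lemma~\ref{lem:G} and \eqref{eq:deriv}.

For $C\in\KK_2$ expand instead
\[
f_C(a^*+b)=c_C\sum_Ad^{-\lambda(A)/2}\sum_\omega u_\omega^{C,A^c}(a^*)\,u_\omega^{C,A}(b).
\]
The full set gives $J^-$ and the empty set gives $0$.
The sets with $\lambda(A)\ge2$ contribute an operator of norm at most $d^{-1+o(1)}$.
At most $N^2$ sets have $\lambda(A)=1$, by Lemma~\ref{lem:cuts}.
Each contributes at most $m^{O(1)}d^{-1/2}$, by Lemma~\ref{lem:U} and \eqref{eq:aut}.
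So these rows of $J-J^-$ together have norm at most $m^{O(1)}(|\KK_2|/d)^{1/2}$, which is negligible.
\end{proof}

\begin{lemma}\label{lem:minus}
$J^-(J^-)^*\approx I$.
\end{lemma}

\begin{proof}
By \eqref{eq:wick} and \eqref{eq:schmidt}, the $(C,C')$ entry is $c_Cc_{C'}\sum_\pi|A|X_\pi$.
Here $\pi:A\to A'$ runs over the sign-preserving bijections between nonempty sets of coordinates of $C$ and of $C'$, and
\[
X_\pi=d^{-(\lambda+\lambda')/2}\sum_{\omega,\omega'}\bigl\langle\pi u^{C,A}_\omega,u^{C',A'}_{\omega'}\bigr\rangle\,u^{C',A'^c}_{\omega'}(b^*)\,u^{C,A^c}_\omega(b),
\]
with $\lambda=\lambda_C(A)$ and $\lambda'=\lambda_{C'}(A')$.
Put $r=r(\pi C_A,C'_{A'})$ and $e=(\lambda+\lambda')/2+r$, which is an integer.
Lemma~\ref{lem:proj} gives
\[
\norm{X_\pi}\le d^{-e}\norm{U_{C,A^c}}\,\norm{U_{C',A'^c}}\le d^{-e+o(1)}.
\]
We sort the terms by $e$.
Recall that the squared norm of a block matrix is at most the sum of the squared norms of its blocks.

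If $e=0$, then $C=C'$, $\pi\in\Aut(C)$ and $X_\pi=1$.
These terms give $I$.
The terms with $e\ge2$ give a matrix of norm at most $|\KK|d^{-2+o(1)}$.

Suppose that $e=1$ and $\lambda=0$.
Then $\pi C$ is self-dual on $A'$.
Either $\lambda'=0$ and $r=1$, or $\lambda'=2$ and $\pi C$ contains $C'_{A'}$ with index $2$.
In both cases $C'$ and $A'$ leave at most $2^N$ choices for $\pi C$.
So these terms occur in at most $d^{1+o(1)}$ entries, and give a matrix of norm at most $d^{-1/2+o(1)}$.
The case $\lambda'=0$ is symmetric.

There remain the terms with $\lambda=\lambda'=1$ and $r=0$.
By maximality $\pi C_A=C'_{A'}$.
There are at most $N^4$ pairs $(A,A')$, and each pair that occurs admits $|\Aut(C_A)|=|\Aut(C'_{A'})|$ bijections.
By Lemma~\ref{lem:U} and \eqref{eq:aut}, these terms contribute at most $m^{O(1)}/d$ to each entry.
So the entries with $C$ or $C'$ in $\KK_2$ give a matrix of norm at most $m^{O(1)}(|\KK||\KK_2|)^{1/2}/d$, which is negligible.

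If $C,C'\in\KK_1$, then $|A|$ is $N-1$ or $1$.
In the first case \eqref{eq:aut} forces $C=C'$, and we get a negligible diagonal matrix.
The second case gives the matrix $T$ with entries $\sum_v(\partial_vf_{C'})(b^*)(\partial_vf_C)(b)$.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
|\langle T\eta,\eta'\rangle|=\Bigl|\sum_{C,C',v}\bigl\langle(\partial_vf_C)(b)\eta_{C'},(\partial_vf_{C'})(b)\eta'_C\bigr\rangle\Bigr|\le\norm{G_1}^2\norm\eta\norm{\eta'} .
\end{equation}
So $T\approx0$ by Lemma~\ref{lem:G}.
\end{proof}

Define the rows $P=(2d)^{-1/2}(a_v)_{v\in\Omega}$ and $Q=(2d)^{-1/2}(\sgn(v)a_v)_{v\in\Omega}$.
The commutation relations give $PP^*=QQ^*\approx1$.

\begin{lemma}\label{lem:plus}
$(J^+)^*J^+\approx\mu\bigl(I+(N-1)P^*P-Q^*Q\bigr)$.
\end{lemma}

\begin{proof}
All sums over $C$ in this proof are over $\KK_1$.
By \eqref{eq:wick}, $(J^+)^*J^+=\sum_{j=0}^{N-1}T_j$, where
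\[
(T_j)_{v,v'}=\frac1{j!}\sum_C\sum_{w\in\Omega^j}(\partial_{v'}\partial_wf_C)(a^*)\,(\partial_v\partial_wf_C)(a).
\]
As in \eqref{eq:CS}, $\norm{T_j}\le\norm{G_{j+1}}^2$.
So the terms with $j\le N-3$ are negligible.

We have $\norm{f_C}^2=N^{-1}\sum_\pi\langle\tau_{\pi C},\tau_C\rangle$, summed over the sign-preserving permutations.
Each term with $\pi\ne1$ is at most $1/d$, because $\Aut(C)=1$.
Hence $s=\sum_C\norm{f_C}^2$ differs from $\mu d/t$ by at most $d^{o(1)}$.

The matrix $T_{N-1}$ has scalar entries $\sum_C\langle\partial_vf_C,\partial_{v'}f_C\rangle$.
Polynomials of different degrees in $(x,y)$ are orthogonal, and $\XX_m$ preserves the Gaussian measure.
By Schur's lemma, $T_{N-1}$ consists of two scalar blocks of size $d$.
By Euler's identity each has trace $ts$.
So $T_{N-1}\approx\mu I$.

Finally,
\[
(T_{N-2})_{v,v'}=\sum_{w,w'\in\Omega}\Gamma_{vw,v'w'}\,a_{w'}^*a_w,\qquad
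\Gamma_{vw,v'w'}=\sum_C\langle\partial_v\partial_wf_C,\partial_{v'}\partial_{w'}f_C\rangle .
\]
Sets of two coordinates have $\lambda=2$.
So by \eqref{eq:schmidt}, contracting two factors of $\tau_C$ with a unit vector gives a tensor of norm at most $1/d$.
It follows that $\norm\Gamma\le d^{-1+o(1)}$.
The matrix $\Gamma$ is an equivariant operator on $\Sym^2\CC^\Omega$ that respects degrees in $x$ and $y$.
By Remark~\ref{rmk:group} it is scalar on each of the four summands $\Sym^2\CC^d$, its dual, $\mathfrak{sl}_d$ and $\CC$.
So, up to a matrix of rank at most one and norm at most $d^{-1+o(1)}$,
\[
\Gamma_{vw,v'w'}=\theta_{vw}(\delta_{vv'}\delta_{ww'}+\delta_{vw'}\delta_{wv'}),
\]
where $\theta_{vw}$ depends only on the signs of $v$ and $w$.
The error contributes at most $m^{O(1)}$ times its Hilbert--Schmidt norm to $T_{N-2}$, which is negligible.
The sum of $\Gamma_{vw,vw}$ over $v,w$ of prescribed signs is $t(t-1)s$ for equal signs and $t^2s$ for opposite signs.
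So, up to negligible errors, $d\theta_{vw}$ is $(t-1)\mu$ and $t\mu$ respectively.
The first product of deltas now gives $\delta_{vv'}\sum_w\theta_{vw}a_w^*a_w\approx0$.
The second gives the matrix $(\theta_{vv'}a_v^*a_{v'})\approx\mu((N-1)P^*P-Q^*Q)$.
\end{proof}

The last lemma of this section turns operator estimates into a statement at one point.

\begin{lemma}\label{lem:point}
Let $M$ be a matrix with $r$ columns whose entries are polynomials in $z,\bar z$ of degree at most $N$.
Suppose that $\delta\norm\xi^2\le\norm{M\xi}^2\le\norm\xi^2$ for all vectors $\xi$ of polynomials of degree at most $2Np$, and that $r(1-\delta)^{2p}<1$.
Then $M(z)$ has rank $r$ for some $z\in\CC^\Omega$.
\end{lemma}

\begin{proof}
Let $Y=I-M^*M$, and let $Y_0$ be its compression to degree at most $2Np$.
Then $0\le Y_0\le1-\delta$, and $Y^p\xi=Y_0^p\xi$ for constant vectors $\xi$.
So the Gaussian mean of $\tr Y(z)^{2p}$ is at most $r(1-\delta)^{2p}<1$.
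At some point, therefore, the Hermitian matrix $Y(z)$ does not have the eigenvalue $1$.
\end{proof}

\section{\texorpdfstring{The field of conjugate invariants of $\XX_m$}{The field of conjugate invariants}}

Put $H(x)=\ccwe(e_8(m))$.
The substitutions $(x,y)\mapsto(sx,s^{-1}y)$ fix the balanced invariants and multiply $H(x)$ by $s^8$.
So $H(x)$ is transcendental over the field generated by the balanced invariants.
Define
\[
q(x)=\tfrac18\nabla H(x),\qquad\Lambda(x)=\sum_{W\in\mathcal W}(x^TWx)^4\,(Wx)\,(Wq(x))^T .
\]
They have degrees $7$ and $16$.
For $g\in\XX_m$ we have $q(gx)=\bar gq(x)$.
If $g^TWg=\epsilon W'$ as in Remark~\ref{rmk:group}, then $Wg=\epsilon\bar gW'$ and $W\bar g=\bar\epsilon gW'$.
Hence $\Lambda(gx)=\bar g\Lambda(x)\bar g^{-1}$.

\begin{lemma}\label{lem:cyclic}
The vectors $\Lambda(x)^jq(x)$, $0\le j<d$, are linearly independent over $\CC(x)$.
\end{lemma}

\begin{proof}
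It suffices to find one point where they are independent.
For $m=1$ we have $H=x_0^8+14x_0^4x_1^4+x_1^8$.
At $x=(1,s)^T$ this gives
\[
q=\begin{bmatrix}1+7s^4\\7s^3+s^7\end{bmatrix},\qquad
\Lambda=\begin{bmatrix}2+O(s^4)&O(s^5)\\8s^3+O(s^7)&30s^4+O(s^8)\end{bmatrix}.
\]
So $\det(q,\Lambda q)=-6s^3+O(s^7)$, and the ratio of the eigenvalues of $\Lambda$ is asymptotic to $15s^4$ as $s\to0$.

For general $m$, the vector $q(x)$ is the contraction of $\fwe_m(e_8)=\fwe_1(e_8)^{\otimes m}$ with seven copies of $x$, because $\Aut(e_8)$ is transitive.
So at $x=\bigotimes_i(1,s_i)^T$, both $q$ and $\Lambda$ are the tensor products of their values in genus one.
Take $1\gg s_1\gg\dots\gg s_m>0$.
Then $\Lambda$ has $d$ distinct eigenvalues, and $q$ has a nonzero component in each eigenspace.
\end{proof}

\begin{lemma}\label{lem:field}
Let $m\ge2$. If $F_t$ has transcendence degree $2d$, then $F_{t+16}=F$.
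\end{lemma}

\begin{proof}
Let $\varphi$ be an automorphism of an algebraic closure of $\CC(x,y)$ that fixes $F_{t+16}$ pointwise.
By Galois theory it suffices to show that $\varphi$ fixes $F$ pointwise.
Derivations extend uniquely to the algebraic closure, and they are determined by their values on a transcendence basis.
Choose such a basis among the enumerators that generate $F_t$.

The derivations $D_0=q(x)\cdot\partial_y$ and $D=(\Lambda(x)y)\cdot\partial_y$ commute with $\XX_m$.
They send our basis to conjugate invariants with $N_1,N_2\le t+16$, which are fixed by $\varphi$.
Hence $\varphi D_0\varphi^{-1}=D_0$ and $\varphi D\varphi^{-1}=D$.
So $\varphi$ commutes with all the brackets
\[
D_j=[D_{j-1},D]=(\Lambda(x)^jq(x))\cdot\partial_y .
\]
Put $x'=\varphi(x)$ and $y'=\varphi(y)$.
Then $D_jx'=\varphi(D_jx)=0$, and Lemma~\ref{lem:cyclic} gives $\partial x'/\partial y=0$.
Exchanging the roles of $x$ and $y$ gives $\partial y'/\partial x=0$.

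Let $X=\partial x'/\partial x$ and $Y=\partial y'/\partial y$.
Differentiating the identity $x'\cdot y'=x\cdot y$ gives
\[
X^Ty'=y,\qquad Y^Tx'=x,\qquad X^TY=I .
\]
Thus $X=(Y^T)^{-1}$ is killed by all partial derivatives, so it is constant.
We get $x'=Xx$ and $y'=(X^T)^{-1}y$, and $X$ lies in the stabilizer of $H$ in $\GL_d(\CC)$.

The Lie algebra of this stabilizer is an $\XX_m$-submodule of $\CC\oplus\mathfrak{sl}_d$.
Neither summand annihilates $H$, so the stabilizer is finite.
It therefore preserves a positive definite Hermitian form, which is a multiple of the standard one because $\XX_m$ is irreducible.
By Remark~\ref{rmk:group} it is generated by $\XX_m$ and scalars.
A scalar fixing $H$ is an eighth root of unity.
Hence $X\in\XX_m$, and $\varphi$ fixes $F$.
\end{proof}

\begin{theorem}\label{thm:main}
The following hold for all sufficiently large $m$, where $t_m=\sqrt{2m}+\log_2m+O(1)$.
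\begin{enumerate}
\item If $\kappa_t\le(1-1/m)2^{m+1}$, and in particular if $t\le t_m-2$, then the polynomials $\ccwe(C(m))$, with $C$ running over the classes of indecomposable codes with $N_1,N_2\le t$, are algebraically independent.
\item If $\kappa_t\ge(1+1/m)2^{m+1}$, and in particular if $t\ge t_m+1$, then these polynomials contain a transcendence basis of $F$.
\item Every conjugate invariant of $\XX_m$ is a rational function of the polynomials $\ccwe(C(m))$ with $N_1,N_2\le t_m+17$.
Neither the codes with $N_1,N_2<t_m$ nor those with $N_1+N_2\le2t_m-4$ suffice.
\end{enumerate}
\end{theorem}

\begin{proof}
The value of $t_m$ and the two special cases come from Corollary~\ref{cor:count}.
We may take $t$ maximal in part 1 and minimal in part 2, so that $t\sim\sqrt{2m}$.
In both parts Lemmas~\ref{lem:split}, \ref{lem:minus} and \ref{lem:plus} will give $\norm J=O(\sqrt N)$.
We apply Lemma~\ref{lem:point} with $\delta=m^{-5}$ and $p=m^7$, which is allowed because $2d(1-\delta)^{2p}<1$ and $2Np\le m^8$.
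Below, $\xi$ and $\eta$ have degree at most $m^8$, and $\epsilon$ denotes a negligible quantity.

For part 1, let $\KK$ represent all $\kappa_t$ classes.
By Corollary~\ref{cor:count} it satisfies the assumptions of Section~\ref{sec:jac}, and $\mu\le1-1/m$.
Put $T=I-P^*P$.
Then $\norm T\le1$ and $PT\approx0$, so Lemma~\ref{lem:plus} gives $\norm{J^+T}\le\sqrt\mu+\epsilon$.
The column $J^-P^*$ has $O(d)$ entries $(2d)^{-1/2}\sum_va_v^*(\partial_vf_C)(b)$.
Each has norm at most $d^{-1+o(1)}$ by Lemma~\ref{lem:G}.
Hence $J^-T\approx J^-$.
By Lemmas~\ref{lem:split} and \ref{lem:minus},
\[
\norm{J^*\eta}\ge\norm{TJ^*\eta}\ge(1-\sqrt\mu-\epsilon)\norm\eta\ge\frac{\norm\eta}{3m}.
\]
Lemma~\ref{lem:point} for $M=J^*/m$ shows that $J$ has rank $\kappa_t$ at some point.
So the enumerators are algebraically independent.

For part 2, Corollary~\ref{cor:count} lets us take for $\KK$ a set of $\lceil(2+1/m)d\rceil$ inequivalent regular codes of length $(t,t)$.
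Then $\mu\ge1+1/(2m)$.
Let $\tilde J$ be $J$ with the additional row $\sqrt{\mu/2d}\,(\sgn(v)\bar z_v)_v$.
Since $\bar z_v=a_v+b_v^*$, this row differs negligibly from $\sqrt\mu\,Q$.
Therefore
\[
\tilde J\approx\begin{bmatrix}J^+\\\sqrt\mu\,Q\end{bmatrix}+\begin{bmatrix}J^-\\0\end{bmatrix}.
\]
The first summand is bounded below by $\sqrt\mu-\epsilon$, by Lemma~\ref{lem:plus}.
The second has norm at most $1+\epsilon$, by Lemma~\ref{lem:minus}.
So $\norm{\tilde J\xi}\ge\norm\xi/(5m)$.
Lemma~\ref{lem:point} for $M=\tilde J/m$ shows that $J$ has rank at least $2d-1$ at some point.
Thus $2d-1$ of these balanced enumerators are algebraically independent.
Together with $H(x)$ they form a transcendence basis.

The first claim of part 3 follows from part 2 and Lemma~\ref{lem:field}.
For the second, $F$ needs at least $2d$ generators, and $\kappa_{t_m-1}<2d$.
By Lemma~\ref{lem:count}, the number of classes with $N_1+N_2\le2t$ is $O(t^2\kappa_t)=o(\kappa_{t+1})$.
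For $t=t_m-2$ this is also less than $2d$.
\end{proof}

For a unit vector $\psi\in\CC^d$, the \emph{moment of order $t$} of its orbit is
\[
\frac1{|\XX_m|}\sum_{g\in\XX_m}(g\psi\psi^*g^*)^{\otimes t}.
\]
This is the tensor that decides whether the orbit is a projective $t$-design.

\begin{corollary}
Let $m$ be large.
If $t\ge t_m+17$, then for almost every $\psi$ the moment of order $t$ determines $\psi$ among all unit vectors, up to $\XX_m$ and a phase.
If $t<t_m$, this fails for almost every $\psi$.
\end{corollary}

\begin{proof}
Two unit vectors have the same moment exactly when all balanced invariants of degree at most $(t,t)$ agree on them.
By homogeneity we may work with this condition on all of $\CC^d$.
Let $F_t^0$ be the field generated by these invariants, and $F^0$ the field generated by all balanced invariants.
Multiplying by powers of $H(x)$ or $H(y)$ shows that $F=F^0(H(x))$, and that $F_t=F^0_t(H(x))$ for $t\ge8$.

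If $t\ge t_m+17$, it follows that $F^0_t=F^0$.
Write each member of a countable basis of the balanced invariants as a quotient of polynomials in those of degree at most $(t,t)$.
For almost every $\psi$ no denominator vanishes, so the moment determines all balanced invariants at $\psi$.
These separate the orbits of the compact group $U(1)\XX_m$.

For the converse we may take $t=t_m-1$.
Then $F_t^0$ has transcendence degree at most $2d-2$.
The span of its generators is closed under complex conjugation, so they define a real polynomial map of rank at most $2d-2$ on $\mathbb R^{2d}$.
Its fibre through almost every point has dimension at least $2$, while the orbits of $U(1)\XX_m$ have dimension $1$.
\end{proof}

\begin{example}
The classification in \cite{BOZ} gives $\kappa_1=\kappa_2=\kappa_3=1$, $\kappa_4=\kappa_5=2$ and $\kappa_6=4$.
For $m=1$ we have $\kappa_6=2^{m+1}$, but all four enumerators are balanced, so they are algebraically dependent.
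Thus the transcendence degree of $F_t$ is not $\min(\kappa_t,2^{m+1})$ for every pair $(m,t)$.
\end{example}

\begin{remark}
For large $m$, Theorem~\ref{thm:main} shows that $F_t$ has transcendence degree $\min(\kappa_t,2^{m+1})$ for every $t$ with at most one exception.
A given $t$ is left undecided for at most one large $m$.
So the formula holds for all $t$ in all but $O(\sqrt M)$ of the genera $m\le M$.
We have not determined where in the interval $[t_m,t_m+17]$ the equality $F_t=F$ first holds, and we have not computed how large $m$ must be.
Division is used in part 3, which makes no claim about generators of the ring of invariants.
\end{remark}

\end{document}
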